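\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\HP}{\mathbb{P}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\spn}{span}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Finite-mode Euler flows in every dimension]
{Characterization of Euler flows with finite Fourier support in every dimension}
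\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The real solutions of the incompressible Euler equations with finitely many Fourier modes were determined by Elgindi, Hu and \v{S}ver\'ak in two dimensions and by Kishimoto and Yoneda in three. We determine them in $\R^d$ for every $d$. Up to a Galilean transformation, each of them is stationary. It is an orthogonal sum of planar flows generated by Laplace eigenfunctions, three-dimensional Beltrami flows, and a passive part which is polynomial in the planar stream functions. We also obtain the corresponding list for the Navier--Stokes equations.
\end{abstract}

\maketitle

\section{Introduction}

Stationary Euler flows with finitely many Fourier modes serve as building blocks in convex integration. The standard ones come from eigenfunctions of the Laplacian in two dimensions and of the curl in three (see \cite{CDS}). Kishimoto and Yoneda \cite{KY}, looking for further blocks, proved that $\R^3$ offers essentially nothing else. In $\R^d$ a Fourier coefficient has $d-1$ free components, and there is much more room for nonlinear interactions to cancel. This leads to the following question.

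\begin{quotation}
\begin{center}
``Is there, in some dimension, a finite-mode Euler flow which is not stationary, or which is not assembled from two- and three-dimensional flows?''
\end{center}
\end{quotation}

We show that there is none, and we list all the finite-mode flows. To formulate the result, consider
\begin{equation}\label{Euler}
\p_tu+(u\cdot\nabla)u+\nabla p=0,\qquad \nabla\cdot u=0\qquad\text{in }\R^d .
\end{equation}
Put $e_n(x)=e^{in\cdot x}$. A \emph{trigonometric polynomial} is a finite sum $f=\sum f_ne_n$ with arbitrary frequencies $n\in\R^d$, and $S(f)=\{n:f_n\ne0\}$ is its \emph{Fourier support}. We look for real solutions in which $u$ and $p$ are trigonometric polynomials with frequencies in a fixed finite set. The mean of $u$ is constant in time, and we remove it by a Galilean transformation.

\begin{defn}
A \emph{field} is a divergence-free $\C^d$-valued trigonometric polynomial without zero mode, and $\cH$ is the set of real fields. For an open interval $I$, $\cH_I$ is the set of $C^1$ families $u(t)\in\cH$, $t\in I$, for which $S(u):=\bigcup_tS(u(t))$ is finite. A time $t$ is \emph{generic} if $S(u(t))=S(u)$.
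\end{defn}

The dot product is extended bilinearly to $\C^d$. Let $\HP$ be the Helmholtz projection, which acts on the coefficient at $n$ as the orthogonal projection $\HP_n$ onto $n^\perp$. Eliminating the pressure turns \eqref{Euler} into
\begin{equation}\label{EulerB}
\p_tu+\tfrac12B(u,u)=0,\qquad B(u,w):=\HP\big[(u\cdot\nabla)w+(w\cdot\nabla)u\big].
\end{equation}
The coefficients of a solution in $\cH_I$ satisfy a polynomial ODE. They are therefore analytic in $t$, and all times outside a discrete set are generic.

\begin{defn}
Let $E\subset\R^d$ be a subspace. Let $v\in\cH$ take values in $E$, and suppose that $S(v)$ spans $E$ and lies on a sphere centered at the origin. We call $v$ an \emph{elementary flow on $E$} in the following two cases.
\begin{itemize}
\item \emph{Planar flow}: $\dim E=2$. Then $v=J\nabla\psi$, where $J$ is the rotation of $E$ by $\pi/2$ and the stream function $\psi$ is a Laplace eigenfunction.
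\item \emph{Beltrami flow}: $\dim E=3$ and $\nabla\times v=\lambda v$ on $E$ for a constant $\lambda$.
\end{itemize}
\end{defn}

Elementary flows satisfy $B(v,v)=0$. In this language the known results read as follows.

\begin{thm}[{\cite[Theorem 5.1]{EHS}, \cite[Theorem 1.4]{KY}}]\label{thm:old}
For $d=2,3$, every solution $u\in\cH_I$ of \eqref{EulerB} is stationary. It is either a shear flow, that is, $u$ is orthogonal to $\spn S(u)$, or an elementary flow, or (for $d=3$) a planar flow plus a normal component which is a polynomial in its stream function.
\end{thm}

Earlier, Bogoyavlenskii \cite{Bo} had classified the periodic three-dimensional solutions whose modes are assumed not to interact pairwise. For $d\ge4$, Thambynayagam \cite{Th} recently studied a particular ansatz of products of sines and cosines, and found that for $4\le d\le8$ it gives solutions only when $d=4$. We know of no general result for $d\ge4$.

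When $S(u)$ spans $\R^3$, the proof of Theorem~\ref{thm:old} has three steps.
\begin{itemize}
\item[Step 1:] Along an edge of the polytope $\conv S(u)$, the coefficient vector is parallel transported on the sphere, up to a scalar factor.
\item[Step 2:] Transport around a facet is a rotation by the solid angle of the facet. A facet of small solid angle forces the Beltrami condition at the vertices.
\item[Step 3:] An extremal argument excludes all other frequencies.
\end{itemize}
The first two steps break down for $d\ge4$. There are edges along which the two coefficients are unrelated, and two-dimensional faces no longer tile a sphere, so a suitable small face need not exist. The list of solutions also grows. One can add elementary flows living on orthogonal subspaces, and then attach components that are passively transported by the sum. Our main result says that this is all.

\begin{thm}\label{thm:main}
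Let $d\ge2$. Then $u\in\cH_I$ solves \eqref{EulerB} if and only if it is independent of time and there is an orthogonal decomposition
\[ \R^d=E_1\oplus\dots\oplus E_N\oplus Y\oplus Z \]
($N=0$, $Y=\{0\}$ and $Z=\{0\}$ are allowed) such that
\begin{equation}\label{form}
u=v_1+\dots+v_N+W,\qquad W=\sum_{\alpha}\psi_1^{\alpha_1}\cdots\psi_r^{\alpha_r}\,W_\alpha(y),
\end{equation}
where
\begin{enumerate}
\item $v_1,\dots,v_r$ are planar flows on $E_1,\dots,E_r$, with stream functions $\psi_1,\dots,\psi_r$;
\item $v_{r+1},\dots,v_N$ are Beltrami flows on $E_{r+1},\dots,E_N$;
\item the sum defining $W$ is finite, $y$ is the $Y$-component of $x$, each $W_\alpha:Y\to Z$ is a real trigonometric polynomial, and $W$ has mean zero.
\end{enumerate}
\end{thm}

\begin{rem}
For $d\le3$ this is Theorem~\ref{thm:old}. For $d=4$, a solution whose frequencies span $\R^4$ must be a sum of two planar flows. This explains the four-dimensional solution in \cite[(1.22)--(1.25)]{Th}. After a shift of the origin and a normalization, it is the sum of two Taylor vortices, in the variables $(x^1+x^3,x^2-x^4)$ and $(x^1-x^3,x^2+x^4)$.
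\end{rem}

\begin{rem}
The passive part $W$ cannot depend on the variables of a Beltrami summand. Behind this is a statement about $\R^3$: a finite-mode Beltrami flow whose frequencies span $\R^3$ has no nonconstant trigonometric polynomial first integral (Lemmas~\ref{lem:first} and~\ref{lem:scalar}). For the ABC flows, larger classes of first integrals have been excluded under conditions on the parameters, beginning with work of Ziglin; see \cite{SL} and the references there.
\end{rem}

We now describe the proof. The use of convex hulls comes from \cite{EHS}. From \cite{KY} we take the description of non-interacting modes, the holonomy argument, and the treatment of scalars transported by a planar flow. We reprove what we need in the required generality.

Section~\ref{sec:edge} deals with edges. In Section~\ref{sec:face} we classify the two-dimensional faces at a frequency of maximal length. The obstacle is a face of solid angle exactly $\pi$, around which the holonomy gives no information. Such faces do occur for complex solutions, as in the tetrahedral example of \cite[Remark 1.6]{KY}. The main new step excludes them for real solutions, by means of an inequality that comes from the symmetry of the polytope (Lemmas~\ref{lem:pi} and~\ref{lem:triangles}). In Section~\ref{sec:full} we split off elementary flows one at a time, and in Section~\ref{sec:general} we determine the passive components. Section~\ref{sec:NS} treats the Navier--Stokes equations.

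\section{Interaction along an edge}\label{sec:edge}

We write $f_A=\sum_{n\in A}f_ne_n$ for $A\subset\R^d$, and $\pi_E$ for the orthogonal projection onto a subspace $E$. Linear functionals are identified with vectors. For a functional $\ell$, let $f^\ell$ be the part of $f$ on which $\ell$ attains its maximum over $S(f)$.

We use the following observation constantly. The part of $B(u,w)$ on the level $\ell=\max_{S(u)}\ell+\max_{S(w)}\ell$ is $B(u^\ell,w^\ell)$, and there is nothing above this level. The same holds for products and for $u\cdot\nabla f$. In particular, $B(w,w)=0$ implies $B(w_F,w_F)=0$ for each face $F$ of $\conv S(w)$.

Two modes $ae_n$, $be_m$, with $a\cdot n=b\cdot m=0$, \emph{do not interact} if
\[ B(ae_n,be_m)=i\,\HP_{n+m}\big[(a\cdot m)b+(b\cdot n)a\big]e_{n+m} \]
vanishes. This is always so when $n$ and $m$ are parallel. For independent $n,m$, let $R_{nm}$ be the rotation of $\spn(n,m)$ taking $n/|n|$ to $m/|m|$, extended by the identity on the orthogonal complement. The next two lemmas are the $d$-dimensional forms of \cite[Proposition 2.2 and Lemma 4.5]{KY}.

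\begin{lem}\label{lem:two}
Let $n,m$ be independent and $a,b\ne0$. The modes $ae_n$, $be_m$ do not interact if and only if they are
\begin{itemize}
\item \emph{uncoupled}: $a\cdot m=b\cdot n=0$; or
\item \emph{linked}: $a\cdot m\neq0$, $|n|=|m|$, and $b=\gamma R_{nm}a$ for some $\gamma\in\C\setminus\{0\}$.
\end{itemize}
In the second case $\gamma=-(b\cdot n)/(a\cdot m)$. Moreover, if $|n|=|m|$, then $B(ae_n,be_m)$ is always orthogonal to $n$ and $m$.
\end{lem}

\begin{proof}
The vector $X=(a\cdot m)b+(b\cdot n)a$ satisfies $X\cdot n=X\cdot m=(a\cdot m)(b\cdot n)$. If $|n|=|m|$, then $n-m$ is orthogonal to $X$ and to $n+m$, which gives the last assertion.

Suppose $X=c(n+m)$. If $(a\cdot m)(b\cdot n)=0$, then $c=0$, so both factors vanish. Otherwise $|n|=|m|$ and $c=2(a\cdot m)(b\cdot n)/|n+m|^2$, so that
\begin{equation}\label{reflect}
b=\gamma\Big(a-\frac{2\,a\cdot m}{|n+m|^2}(n+m)\Big),\qquad \gamma=-\frac{b\cdot n}{a\cdot m}.
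\end{equation}
The bracket is the reflection of $a$ in $(n+m)^\perp$. This reflection agrees with $R_{nm}$ on $n^\perp$. The converse follows by substitution.
\end{proof}

\begin{lem}\label{lem:edge}
Let $w$ be a field with $B(w,w)=0$ and $\conv S(w)=[n,m]$, where $n,m$ are independent. Then the modes at $n$ and $m$ are either uncoupled, or linked with $S(w)=\{n,m\}$.
\end{lem}

\begin{proof}
If they are not uncoupled, we may assume $w_n\cdot m\ne0$. Then $w_n\cdot k\ne0$ for every $k\in S(w)\setminus\{n\}$. Let $k$ be the frequency next to $n$. Only the pair $\{n,k\}$ contributes to $n+k$, so it is linked and $|k|=|n|$. If $k\ne m$, let $k'$ be the next frequency. Since a mode does not interact with itself, we get $|k'|=|n|$ in the same way. But a line meets a sphere in at most two points.
\end{proof}

Accordingly we speak of \emph{uncoupled} and \emph{linked edges}. Fix now two linked modes, $U=U_ne_n+U_me_m$ with $U_m=\gamma R_{nm}U_n$, and put
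\[ \chi=e_n+\gamma e_m,\qquad s(k)=\frac{k\cdot(n+m)}{n\cdot(n+m)},\qquad \eta(k)=\operatorname{dist}\big(k,\spn(n,m)\big). \]
Thus $s(n)=s(m)=1$, and \eqref{reflect} gives
\begin{equation}\label{Um}
U_m\cdot k=\gamma\big(U_n\cdot k-(U_n\cdot m)\,s(k)\big).
\end{equation}
A \emph{string} is a nonzero trigonometric polynomial whose frequencies lie in one coset of $\Z(m-n)$. We denote its first and last frequencies by $k_0$ and $k_q=k_0+q(m-n)$, where $q\ge0$ is an integer. The operators $U\cdot\nabla$ and $B(U,\cdot)$ act on each coset separately.

\begin{lem}\label{lem:string}
The following hold for strings.
\begin{enumerate}
\item[(i)] If $U_n\cdot k_0=U_m\cdot k_q=0$, then $s(k_0)=q$.
\item[(ii)] If a field $w$ is a string and $B(U,w)=0$, then its first mode does not interact with $U_ne_n$, and its last mode does not interact with $U_me_m$.
\item[(iii)] If $f$ is a scalar string and $U\cdot\nabla f=0$, then $U_n\cdot k_0=U_m\cdot k_q=0$. If moreover $k_0$ is a multiple of $n$, then $f$ is a constant multiple of $\chi^q$.
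\item[(iv)] $U\cdot\nabla\chi=0$. If $f$ is a scalar string with $s(k_0)\ne0$ and $\chi$ divides $U\cdot\nabla f$, then $\chi$ divides $f$.
\end{enumerate}
\end{lem}

\begin{proof}
For (i), insert $k_q$ in \eqref{Um}. Part (ii) and the first claim of (iii) hold because $n+k_0$ and $m+k_q$ are each produced by only one pair of frequencies. Part (iv) follows from
\[ U\cdot\nabla e_k=i\big[(U_n\cdot k)\chi-\gamma(U_n\cdot m)s(k)e_m\big]e_k . \]
Finally, if $k_0$ in (iii) is a multiple of $n$, then $k_0=qn$ by (i). Choose $c$ so that $f-c\chi^q$ has no mode at $k_0$. If this difference were nonzero, its first frequency would not be orthogonal to $U_n$, contrary to the first claim.
\end{proof}

\section{Interaction on a two-dimensional face}\label{sec:face}

A nonzero vector $a\in\C^d$ is called \emph{linear} if it is a complex multiple of a real vector, and \emph{circular} if $a\cdot a=0$. A circular vector is not linear.

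Let $F$ be a convex polygon whose plane misses the origin, and let $L$ be its three-dimensional linear span. Write $L_\C$ for the complexification of $L$. Let $A(F)\in(0,2\pi)$ be the area of the radial projection of $F$ to the unit sphere. By the Gauss--Bonnet theorem, the exterior angles of this spherical polygon add up to $2\pi-A(F)$.

The rotation $R_{nm}$ associated with a side preserves the angle between a tangent vector and that side. At a vertex, this angle changes by the exterior angle. Hence, as in \cite[Lemma 4.6]{KY}, the composition of these rotations around $F$, starting at a vertex $n$, rotates $L$ about $n$ by $\pm A(F)$ and fixes $L^\perp$. We call it the \emph{holonomy}.

We also need the classical formula \cite{Er}
\[ \cot\frac A2=\frac{1+n\cdot m+m\cdot k+k\cdot n}{|\det(n,m,k)|} \]
for the area $A$ of a spherical triangle with unit vertices $n,m,k$. The numerator equals $(1+n\cdot m)(1+s(k))$, so
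\begin{equation}\label{area}
A=\pi\iff s(k)=-1,\qquad\qquad A<\pi\iff s(k)>-1 .
\end{equation}

\begin{lem}\label{lem:polygon}
Let $w$ be a field with $B(w,w)=0$ and $\conv S(w)=F$. Suppose that $F$ lies in the closed unit ball and has a linked edge $[n,m]$ with $|n|=|m|=1$. Put $v=\pi_Lw$. Then one of the following holds.
\begin{enumerate}
\item[(a)] All edges are linked, $w_n\in L_\C$, and $A(F)=\pi$ or $w_n$ is circular.
\item[(b)] Exactly one edge is uncoupled, $v_n$ is linear, and $A(F)=\pi$.
\item[(c)] $F$ is a triangle $nmk$ whose other two edges are uncoupled, $v_n$ is linear, and $v_k=0$. In particular $w_n\cdot k=w_m\cdot k=0$ and $s(k)=0$.
\end{enumerate}
\end{lem}

\begin{proof}
Lemma~\ref{lem:edge} applies to every edge. Along a linked edge, $v$ is nonzero and is transported up to a scalar factor. At an endpoint of an uncoupled edge, $v$ is normal to the plane spanned by that edge.

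If all edges are linked, then $w_n$ is an eigenvector of the holonomy. Since $v_n\neq0$ and $v_n\cdot n=0$, the eigenvalue is $e^{\pm iA(F)}\ne1$. This gives (a).

Otherwise, consider a maximal chain of linked edges. At both of its ends, $v$ is normal to the adjoining uncoupled edge. Hence $v$ is linear along the chain, and the exterior angles at the vertices of the chain add up to a positive multiple of $\pi$. All exterior angles together give less than $2\pi$. So there is only one chain, and its angles add up to $\pi$. If it contains every vertex, we have (b).

In the remaining case $A(F)<\pi$. The equation $B(w,w)=0$ splits into
\[ B(v,v)=0,\qquad v\cdot\nabla(w-v)=0 . \]
Suppose that $F'=\conv S(v)$ were a polygon. At a vertex of $F'$, the coefficient of $v$ is a nonzero vector of $L_\C$, so it cannot be orthogonal to the vertex and to both its neighbors. Thus every vertex of $F'$ would lie on a linked edge. By what we have proved, (a) or (b) would hold for $v$. Since $v_n$ is linear, this gives $A(F')=\pi$, contradicting $F'\subset F$. Therefore $v=v_ne_n+v_me_m$.

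Take a string of a component of $w-v$ off the edge $[n,m]$. By Lemma~\ref{lem:string}, $s(k_0)=s(k_q)=q$. Both $k_0$ and $k_q$ have component $q|n+m|/2$ along $n+m$, and one of them has a component of size at least $q|m-n|/2$ along $m-n$. That frequency $k$ satisfies $1\ge|k|^2\ge q^2+\eta(k)^2>q^2$. Hence $q=0$, and $k_0$ is orthogonal to the independent vectors $v_n,v_m$. At most one point of the plane of $F$ has this property, and (c) follows.
\end{proof}

The next lemma will be used to rule out the faces with $A(F)=\pi$.

\begin{lem}\label{lem:pi}
In the situation of Lemma~\ref{lem:polygon}, suppose that $v_n$ is linear and that (a) or (b) holds. Then there is a linked edge of $F$ for which the inequality
\begin{equation}\label{ball}
|s(k)|+\eta(k)\le1
\end{equation}
fails at some $k\in F$. Here $s$ and $\eta$ are defined by that edge.
\end{lem}

\begin{proof}
Suppose that \eqref{ball} holds on $F$ for all linked edges. We have $A(F)=\pi$, all vertices are unit vectors, and $v$ is linear at each of them. Let $o$ be the center and $\varrho$ the radius of the circumscribed circle, and put $h=|o|$, so that $h^2+\varrho^2=1$. The disc has solid angle $2\pi(1-h)>\pi$, so $h<1/2$. A half-disc has solid angle less than $\pi$, so $o$ is interior to $F$.

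\emph{Step 1: some linked edge is longer than $\varrho$.}
Choose a vertex $x$, taking an endpoint of the uncoupled edge if there is one. The point $2o-x$ lies on the closed arc cut off by some edge, which we rename $[n,m]$. This arc is less than a semicircle, so $x\ne n,m$ and the edge is linked.

Write $(n+m)/2=o+\delta\tau$, with $\delta>0$ and $\tau$ a unit vector, and put $\kappa^2=h^2+\delta^2$. Since $\tau\cdot(x-o)\le-\delta$, there is $k\in F$ with $\tau\cdot(k-o)=-\delta$. A unit normal to $\spn(n,m)$ in $L$ is $(\delta o/h-h\tau)/\kappa$, so
\[ s(k)=\frac{h^2-\delta^2}{\kappa^2},\qquad \eta(k)=\frac{2h\delta}{\kappa}. \]
The inequality $\eta(k)\le1+s(k)$ becomes $\delta\kappa\le h$. Hence $\delta^2<1/2$. As $\varrho^2>3/4$, we get $|m-n|^2=4(\varrho^2-\delta^2)>\varrho^2$.

\emph{Step 2: some mode of $v$ off this edge interacts with neither endpoint.}
Let $U=v_ne_n+v_me_m$. Among the strings of $v$ off the edge, choose one, $v'$, on which $\eta$ is smallest. The equation $B(v,v)=0$, restricted to $n+k_0+\Z(m-n)$, reads $B(U,v')=0$. By Step 1, $q\le1$. If $q=0$, the claim is Lemma~\ref{lem:string}(ii).

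Let $q=1$. The pairs $(n,k_0)$ and $(m,k_1)$ do not interact. They are not both uncoupled, because $s(k_0)=1$ would violate \eqref{ball}. By symmetry we may assume $|k_1|=1$. Put
\[ X=(v_m\cdot k_0)v_{k_0}+(v_{k_0}\cdot m)v_m . \]
At $m+k_0=n+k_1$, the vector $\HP_{m+k_0}X$ cancels the contribution of $(n,k_1)$. By Lemma~\ref{lem:two}, it is therefore orthogonal to $n$ and $k_1$.

If $|k_0|=1$, this vector is also orthogonal to $m$ and $k_0$. It then vanishes, and the mode at $k_0$ is the one we want.

If $|k_0|\ne1$, then $(n,k_0)$ is uncoupled. Since $n-k_1$ is orthogonal to $m+k_0$, we find
\[ 0=X\cdot(n-k_1)=X\cdot(2n-m-k_0)=2(v_{k_0}\cdot m)\;v_m\cdot(n-k_0). \]
By \eqref{Um} and \eqref{ball}, $v_m\cdot(n-k_0)=-\gamma(v_n\cdot m)(1-s(k_0))\neq0$. So $v_{k_0}$ is orthogonal to $m$, as well as to $n$ and $k_0$. This is impossible, since $0\ne v_{k_0}\in L_\C$.

\emph{Step 3: conclusion.}
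Let $k$ be the frequency found in Step 2. Lemma~\ref{lem:polygon} applies to the three-mode field $U+v_ke_k$. Case (c) is excluded because $v_k\ne0$, and $v_n$ is linear. Hence $|k|=1$ and the triangle $nmk$ has solid angle $\pi$. By \eqref{area}, $s(k)=-1$, which violates \eqref{ball} because $\eta(k)>0$.
\end{proof}

\section{Characterization in the full-rank case}\label{sec:full}

This section proves the following statement, in which time plays no role.

\begin{thm}\label{thm:full}
Let $u\in\cH$. Suppose that $S(u)$ spans $\R^d$ and that $S(B(u,u))\subset\conv S(u)$. Then there is an orthogonal decomposition $\R^d=E_1\oplus\dots\oplus E_N$ such that $u$ is a sum of elementary flows on the $E_j$. In particular $B(u,u)=0$.
\end{thm}

Put $P=\conv S(u)$. This is a symmetric polytope with the origin in its interior. The hypothesis gives $B(u_F,u_F)=0$ for every proper face $F$, so each edge of $P$ is linked or uncoupled. After scaling, we may assume $\max_P|k|=1$. Unit vectors in $P$ are then vertices. Fix one of them, and let $C$ be the set of vertices that can be reached from it along linked edges. All points of $C$ are unit vectors, and the coefficients $u_n$, $n\in C$, are either all linear or all nonlinear.

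We recall two standard facts (see \cite{Zi}). For a vertex $n$, the cone generated by $P-n$ has as extreme rays the directions $m-n$, where $m$ runs over the neighbors of $n$. For an edge $[n,m]$ and $d\ge3$,
\begin{equation}\label{cone}
P-n\subset\R(m-n)+\sum_F\operatorname{cone}(F-n),
\end{equation}
where $F$ runs over the two-dimensional faces containing $[n,m]$. Since the origin is interior to $P$, these facts have the following consequences for a real vector $e\ne0$.
\begin{enumerate}
\item[(P1)] If $e\cdot n=0$, then $e\cdot m>0$ for some neighbor $m$ of $n$.
\item[(P2)] If $e$ is orthogonal to an edge $[n,k]$, in the sense that $e\cdot n=e\cdot k=0$, then in some two-dimensional face containing $[n,k]$ the other neighbor $m$ of $n$ satisfies $e\cdot m>0$.
\end{enumerate}
Taking for $e$ the real or imaginary part of $u_n$ in (P1), we see that every vertex lies on a linked edge. We prepare two lemmas.

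\begin{lem}\label{lem:triangles}
Let $d\ge3$, and suppose that the coefficients on $C$ are linear. Then every two-dimensional face containing a linked edge with endpoints in $C$ is of type (c) in Lemma~\ref{lem:polygon}.
\end{lem}

\begin{proof}
Let $[n,m]$ be any linked edge with endpoints in $C$. By Lemma~\ref{lem:pi}, it suffices to prove \eqref{ball} for this edge on all of $P$.

Put $\Phi=s+\eta$. On a two-dimensional face $F\supset[n,m]$, the function $\Phi$ is affine and equals $1$ on $[n,m]$. Hence either $\Phi\le1$ on $F$ or $\Phi\ge1$ on $F$. We claim that the first alternative holds.

For type (c), this follows from $s(k)=0$ and $|k|\le1$. For the other types, $A(F)=\pi$. If $\Phi\ge1$ on $F$, then $s\ge1-\eta\ge0$ on $F$. So $F$ lies in a right-angled wedge of $L$, bounded by $\{s=0\}$ and $\spn(n,m)$. The wedge has solid angle $\pi$, and the cone over $F$ is a proper closed subcone of it. This contradicts $A(F)=\pi$ and proves the claim.

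Now $\Phi$ is sublinear, vanishes on $\R(m-n)$, and satisfies $\Phi(k-n)=\Phi(k)-1$. So \eqref{cone} gives $\Phi\le1$ on $P$. Since $P=-P$, we obtain \eqref{ball}.
\end{proof}

\begin{lem}\label{lem:span}
No nonzero $z\in\R^d$ is orthogonal to $u_n$ for all vertices $n$ of $P$.
\end{lem}

\begin{proof}
For such a $z$, \eqref{reflect} gives $z\cdot(n+m)=0$ on every linked edge $[n,m]$. Let $G$ be the face of $P$ on which $z$ takes its maximum $M>0$. Take a vertex $n$ of $G$ and a linked edge $[n,m]$ of $P$. Then $-m\in G$ and $u_n\cdot(-m-n)\ne0$. Hence some edge $[n,m']$ of $G$ has $u_n\cdot m'\ne0$ and is linked. But $z\cdot(n+m')=2M\ne0$.
\end{proof}

We can now describe the vertices in $C$.

\begin{prop}\label{prop:block}
The function $u_C$ is an elementary flow on $E=\spn C$, and all vertices of $P$ outside $C$ lie in $E^\perp$.
\end{prop}

\begin{proof}
If $d=2$, every edge is linked and there is nothing more to prove. Let $d\ge3$, and let $K$ be the set of vertices joined to a point of $C$ by an uncoupled edge. We first find a subspace $E$ such that
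\begin{equation}\label{EK}
u_n\in E_\C\quad(n\in C),\qquad K\subset E^\perp .
\end{equation}
That $E=\spn C$ is shown afterwards.

\smallskip
\textbf{Case A}: the coefficients on $C$ are nonlinear.
For $n\in C$ put $E(n)=\spn(n,\Re u_n,\Im u_n)$, a space of dimension three. Let $[n,m]$ be linked and put $a=u_n/(u_n\cdot m)$. Then $\Im a$ is nonzero and orthogonal to $n$ and $m$. By (P2), some face $F\supset[n,m]$, with span $L$, has $\pi_L\Im a\ne0$. Since $\Re a\cdot m=1$, the vector $\pi_La$ is nonlinear. So $F$ is of type (a), and $E(n)=L=E(m)$. Thus $E=E(n)$ does not depend on $n\in C$, and $C\subset E$.

Let $[n,k]$ be uncoupled, with $n\in C$. Then $k$ is orthogonal to $E\cap n^\perp$ and is not parallel to $n$, so $k\notin C$. By (P2) with $e=\Re u_n$, this edge lies in a two-dimensional face together with a linked edge $[n,m]$. As $k\notin C$, that face is the triangle $nmk$ of type (c). Hence $k$ is also orthogonal to $E\cap m^\perp$, and so $k\in E^\perp$.

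\smallskip
\textbf{Case B}: the coefficients on $C$ are linear.
Let $n\in C$, and let $e$ be a real vector spanning the line of $u_n$. By (P1), $n$ has linked neighbors $m_\pm$ with $\pm e\cdot m_\pm>0$.

These neighbors are unique. Indeed, if $m$ is a neighbor with $e\cdot m>0$, then \eqref{cone} and Lemma~\ref{lem:triangles} give
\[ m-n=t(m_+-n)+\sum c_k(k-n),\qquad c_k\ge0, \]
where the $k$ are uncoupled neighbors of $n$. Taking the product with $e$ gives $t>0$. Since $m-n$ spans an extreme ray, $m=m_+$. The same argument applies to $m_-$.

By (P2) with $\pm e$, each uncoupled neighbor $k$ of $n$ lies in a face with $[n,m_+]$ and in a face with $[n,m_-]$. These faces are triangles of type (c), so $k$ is also an uncoupled neighbor of $m_\pm$. Therefore each $n\in C$ has exactly $K$ as its set of uncoupled neighbors. In particular,
\begin{equation}\label{KC}
u_k\cdot n=0\qquad(k\in K,\ n\in C).
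\end{equation}
Put $E=K^\perp$, so that \eqref{EK} holds. By \eqref{cone}, $K\cup\{n,m_+\}$ spans $\R^d$, and hence $\dim E\le2$. By (c), $E$ contains $n+m_+$ and $n+m_-$. These two vectors are independent, because their products with $n$ have the same sign and their products with $e$ have opposite signs. Thus $\dim E=2$ and $E\subset\spn C$.

\smallskip
In both cases, we claim that every vertex lies in $C\cup K$. Let $\ell$ be a functional with $\ell\le1$ on $C\cup K$. By (P1) and \eqref{EK}, some $e\in E$ takes both signs on $C$. Hence there are $t_-\le0\le t_+$ with $\max_C(\ell+t_\pm e)=1$. At a maximizer $n\in C$, all neighbors of $n$ lie in $C\cup K$, where $\ell+t_\pm e\le1$. So $\ell+t_\pm e\le1$ on $P$, and therefore $\ell\le1$ on $P$. It follows that $P=\conv(C\cup K\cup\{0\})$, which proves the claim.

In Case B, a vector of $\spn C\cap E^\perp$ is now orthogonal to all vertex coefficients, by \eqref{EK} and \eqref{KC}. It is zero by Lemma~\ref{lem:span}. So in both cases $C$ is the set of vertices lying in $E$. It is symmetric, and it spans $E$ because $P$ spans $\R^d$. In Case B, $u_C$ is therefore a planar flow.

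In Case A we finish as in \cite{KY}. The proper faces of $\conv C$ are faces of $P$, and all their edges are linked. The symmetric three-dimensional polytope $\conv C$ has at least six facets, so one of them has solid angle less than $\pi$. By Lemma~\ref{lem:polygon}(a), $u_n$ is circular at a vertex $n$ of this facet. That is, $in\times u_n=\pm u_n$ in $E$. This relation propagates along linked edges with the same sign, so $u_C$ is a Beltrami flow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:full}]
Put $u'=u-u_C$, and suppose $u'\ne0$. Since $B(u_C,u_C)=0$,
\begin{equation}\label{split}
B(u,u)=2B(u_C,u')+B(u',u').
\end{equation}
Let $[n,m]$ be an edge of $\conv C$. Choose $\ell\in E$ with $\ell=1$ at $n,m$ and $\ell<1$ on the rest of $C$. Then $\ell$ exposes the linked edge $[n,m]$ of $P$, so $\theta=\max_{S(u')}\ell<1$.

Suppose $\theta>0$. The part of \eqref{split} on the level $1+\theta$ must vanish, so $B(u_ne_n+u_me_m,(u')^\ell)=0$. Take a string of $(u')^\ell$. Its frequencies lie neither in $C$ nor in $E^\perp$. They are thus not vertices, and have length less than $1$. Lemmas~\ref{lem:string}(ii) and~\ref{lem:two} give $u_n\cdot k_0=u_m\cdot k_q=0$. The only real vectors of $E$ orthogonal to $u_n$ are the multiples of $n$. Hence $\pi_Ek_0=\theta n$, and Lemma~\ref{lem:string}(i) gives $\theta=q\in\Z$. This contradicts $0<\theta<1$.

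As $S(u')$ is symmetric, $\ell$ vanishes on it. The functionals $\ell$ of the above kind span $E$, so $S(u')\subset E^\perp$.

Now let $n\in C$ and $k\in S(u')$. In \eqref{split}, the frequency $n+k$ is produced by this pair alone, and $|n+k|>1$. So the two modes do not interact. Since $u_n\cdot k=0$, they are uncoupled, and $u_k\cdot n=0$. Thus $u'$ is a real field on $E^\perp$ whose frequencies span $E^\perp$, and $B(u_C,u')=0$. Finally,
\[ S(B(u',u'))\subset P\cap E^\perp=\conv S(u'), \]
and we conclude by induction on the dimension.
\end{proof}

\section{Characterization in the general case}\label{sec:general}

If $S(u)$ does not span $\R^d$, the components of $u$ orthogonal to it are passive scalars. We first show that a Beltrami flow cannot carry such a scalar.

\begin{lem}\label{lem:first}
Let $b$ be a Beltrami flow on $\R^3$ whose frequencies span $\R^3$. Then $\conv S(b)$ has a facet $F$ such that every trigonometric polynomial $f$ with $b_F\cdot\nabla f=0$ is constant.
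\end{lem}

\begin{proof}
We may assume that $S(b)$ lies on the unit sphere. Let $p_F$ be the number of vertices of a facet $F$. Euler's formula gives $\sum_F(6-p_F)\ge12$. The facets come in opposite pairs, there are at least six of them, and their solid angles add up to $4\pi$. So at most two facets have $A(F)\ge\pi$, and they contribute at most $6$ to the sum. We can therefore choose $F$ with $A(F)<\pi$ and with $p\le5$ vertices $n_1,\dots,n_p$, in cyclic order.

Any two of these vertices are linked, say $b_{n_j}=\gamma_{ij}R_{n_in_j}b_{n_i}$, and $\gamma_{ji}=1/\gamma_{ij}$. The holonomy formula shows that
\begin{equation}\label{hol}
\text{the product of the $\gamma_{ij}$ around a convex polygon in $F$ is not $1$.}
\end{equation}

Suppose that $f$ is a nonconstant solution. We may assume that $f$ has no zero mode and that $S(f)$ lies on one level $\ell=q$ of the functional $\ell$ which equals $1$ on $F$. Use the notation of Lemma~\ref{lem:string} for the edge $[n,m]=[n_1,n_2]$. Let $\mu$ be a functional that vanishes at $n,m$ and is positive at the other vertices.

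The part of $f$ on which $\mu$ is smallest is annihilated by $U\cdot\nabla$. The first frequency of any of its strings is orthogonal to the circular vector $b_n$, and hence equals $qn$. By Lemma~\ref{lem:string}(iii), $q$ is an integer and this part is a multiple of $\chi^q$. Here $q\ge1$, since $f$ has no zero mode. We normalize $f_{qn}=1$.

Let $k\in\{n_3,n_p\}$ be a vertex with the smallest positive value of $\mu$. Let $b'$ be the part of $b_F$ in $k+\Z(m-n)$, and $f'$ the part of $f$ in $(q-1)n+k+\Z(m-n)$. Then
\[ U\cdot\nabla f'+q\chi^{q-1}\,b'\cdot\nabla\chi=0 . \]
We claim that $\chi^{q-1}$ divides $f'$. If not, write $f'=\chi^jg$, where $j<q-1$ and $g$ is a string not divisible by $\chi$. Then $\chi$ divides $U\cdot\nabla g$. By Lemma~\ref{lem:string}(iv), $s$ vanishes on $S(g)$, that is, $s(k)+q-1-j=0$. So $s(k)\le-1$, which contradicts \eqref{area} because $A(F)<\pi$.

Thus $f'=q\chi^{q-1}\phi$, where
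\[ U\cdot\nabla\phi+b'\cdot\nabla\chi=0 . \]
Let $n_i$ and $n_j$ be the first and last frequencies of $b'$. No point of their coset is orthogonal to $b_n$ or $b_m$. Comparing extreme coefficients, we find that $S(\phi)\subset[n_i,n_j]$ and, by the formula for $\gamma$ in Lemma~\ref{lem:two},
\begin{equation}\label{phi}
\phi_{n_i}=\gamma_{1i},\qquad \phi_{n_j}=\gamma_{12}\gamma_{2j}.
\end{equation}
By \eqref{hol}, $i\ne j$. Hence $n_3-n_p$ is a positive integer multiple of $n_2-n_1$. The same reasoning applies to every edge of $F$.

This excludes $p=3$. If $p=5$, each side is parallel to a diagonal, so the inscribed pentagon is regular. The ratio of diagonal to side is then irrational, a contradiction. If $p=4$, then $F$ is a parallelogram with $n_3=n_2+n_4-n_1$, and \eqref{phi} shows that the coefficient of $f$ at $(q-1)n_1+n_3$ equals
\[ q\big(\gamma_{12}\gamma_{23}+(q-1)\gamma_{12}\gamma_{14}\big). \]
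Using the edge $[n_1,n_4]$ instead, the same coefficient equals
\[ q\big(\gamma_{14}\gamma_{43}+(q-1)\gamma_{14}\gamma_{12}\big). \]
So $\gamma_{12}\gamma_{23}=\gamma_{14}\gamma_{43}$, contrary to \eqref{hol}.
\end{proof}

Now let $U=v+W$ be a field of the form \eqref{form}, with $v=v_1+\dots+v_N$. Moving part of $Z$ into $Y$, we assume that the values of $W$ span $Z$. Let $\cA$ be the algebra of real polynomials in $\psi_1,\dots,\psi_r$ whose coefficients are trigonometric polynomials in $y$. Note that $U\cdot\nabla f=0$ for $f\in\cA$.

Write $x_j=\pi_{E_j}x$. For $i\le r$, let $\deg_if$ be the least $\theta\ge0$ such that $\pi_{E_i}S(f)\subset\theta\conv S(v_i)$, with $\deg_i0=-\infty$. The proof of part (ii) below follows \cite[Section 3]{KY}.

\begin{lem}\label{lem:scalar}
Let $f\ne0$ be a real trigonometric polynomial with $S(U\cdot\nabla f)\subset S(f)$.
\begin{enumerate}
\item[(i)] $f$ depends only on $x_1,\dots,x_r$ and $y$.
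\item[(ii)] For each $i\le r$, the number $q=\deg_if$ is an integer, and $f=\beta\psi_i^q+g$, where $\beta\ne0$ is real and independent of $x_i$, and $\deg_ig\le q-1$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Write $f=\sum_{\xi\in Z}f^{(\xi)}e_\xi$, with $f^{(\xi)}$ independent of the $Z$-variables. Fix $\xi$ with $h=f^{(\xi)}\ne0$, and put $G=\xi\cdot W\in\cA$. Then
\begin{equation}\label{G}
S(v\cdot\nabla h+iGh)\subset S(h).
\end{equation}
Suppose that $G$ has degree $a\ge1$ in some $\psi=\psi_j$, with leading coefficient $G_a$. Choose $\ell\in E_j$ with a unique maximizer $n$ on $S(\psi)$ and a unique maximizer $k$ on $\pi_{E_j}S(h)$. Expand in $x_j$ only, so that the coefficient $h_k\ne0$ is a trigonometric polynomial in the other variables. The coefficient of $v\cdot\nabla h+iGh$ at $k+an$ is
\[ i\psi_n^aG_ah_k\quad\text{if }a\ge2,\qquad\quad i\psi_n(G_1+i\,Jn\cdot k)h_k\quad\text{if }a=1 . \]
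It is nonzero, because $G_a$ is real and nonzero and trigonometric polynomials form an integral domain. This contradicts \eqref{G}. Hence $G=G(y)$.

If $G\ne0$, choose $\ell\in Y$ with $\max_{S(G)}\ell>0$, which is possible since $G$ has mean zero. Then $Gh$ reaches a higher level of $\ell$ than $h$ and $v\cdot\nabla h$, again contradicting \eqref{G}. So $\xi\cdot W=0$, and $\xi=0$.

Next let $j>r$. Take the facet $F$ given by Lemma~\ref{lem:first} for $v_j$, and let $\ell\in E_j$ equal $1$ on $F$. The hypothesis gives $(v_j)_F\cdot\nabla f^\ell=0$. By Lemma~\ref{lem:first}, $f^\ell$ is independent of $x_j$. So $\max_{S(f)}\ell=0$, and the symmetry of $S(f)$ gives $f=f^\ell$.

(ii) Write $\psi=\psi_i$ and $\deg=\deg_i$. We claim that if $h\ne0$ and $\deg(v_i\cdot\nabla h)<\deg h+1$, then $\theta=\deg h$ is an integer and $\deg(h-\beta\psi^\theta)<\theta$ for some $\beta$ independent of $x_i$.

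For each edge $[n,m]$ of $\conv S(v_i)$, the part of $h$ on the level $s=\theta$ is annihilated by $(v_i)_{\{n,m\}}\cdot\nabla$. We apply Lemma~\ref{lem:string}(iii) to each Fourier coefficient in the other variables. It shows that this part is zero, or else $\theta$ is an integer and the part equals $\beta(\psi_ne_n+\psi_me_m)^\theta$. Adjacent edges share a coefficient, so $\beta$ is the same for all edges. This proves the claim.

By (i) and the hypothesis, $\deg(v_i\cdot\nabla f)\le q$. So the claim applies to $f$, and $\beta$ is real because $f$ is. The remainder $g$ satisfies $\deg g<q$ and $v_i\cdot\nabla g=v_i\cdot\nabla f$. If $\deg g>q-1$, the claim would make $\deg g$ an integer, which is impossible.
\end{proof}

\begin{prop}\label{prop:passive}
Let $f(t)$, $t\in I$, be real trigonometric polynomials with frequencies in a fixed finite set, such that $\p_tf+U\cdot\nabla f=0$. Then $f$ is independent of $t$ and belongs to $\cA$.
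\end{prop}

\begin{proof}
We may assume $f\not\equiv0$. The coefficients of $f$ are analytic in $t$, and Lemma~\ref{lem:scalar} applies at all generic times. By continuity, $f$ depends only on $t$, $x_1,\dots,x_r$ and $y$. For a fixed $i\le r$ we also have $f=\beta\psi_i^q+g$ on all of $I$, where $\beta$ is read off from one Fourier coefficient in $x_i$. With $\cD=\p_t+\sum_{j\ne i}v_j\cdot\nabla$, the equation becomes
\[ (\cD\beta)\psi_i^q+\cD g+v_i\cdot\nabla g=0 . \]
Take the coefficient in $x_i$ at $qn$, where $n\in S(v_i)$. In $v_i\cdot\nabla g$, this frequency can come only from the parallel pair $n$, $(q-1)n$, which contributes zero. Hence $\cD\beta=0$, and $g$ is again a solution.

By induction on $q$, $f$ is a polynomial in $\psi_i$ with coefficients independent of $x_i$. This holds for every $i\le r$, so $f(t)\in\cA$. Then $\p_tf=-U\cdot\nabla f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
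A field of the form \eqref{form} is divergence-free, and $(u\cdot\nabla)u=\sum_j(v_j\cdot\nabla)v_j$ is a gradient. So it is a stationary solution.

For the converse we use induction on $d$, the cases $d\le1$ being trivial. Let $V=\spn S(u)$. If $V=\R^d$, Theorem~\ref{thm:full} applies at each generic time. Hence $\p_tu=0$, and $u$ is a sum of elementary flows.

If $V\ne\R^d$, then $U=\pi_Vu$ solves \eqref{EulerB} on $V$. By induction it is stationary and of the form \eqref{form}, and we may take $Z$ to be spanned by the values of $W$. Each component $f$ of $u-U$ solves $\p_tf+U\cdot\nabla f=0$ on $V$. By Proposition~\ref{prop:passive}, it is stationary and lies in $\cA$. So $u$ has the form \eqref{form}, with $Z\oplus V^\perp$ in place of $Z$.
\end{proof}

\section{The effect of viscosity}\label{sec:NS}

We finally consider the Navier--Stokes equations
\begin{equation}\label{NS}
\p_tu-\nu\Delta u+\tfrac12B(u,u)=0,\qquad \nu\in\R\setminus\{0\}.
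\end{equation}
The following theorem extends the non-rotating case of \cite[Theorem 5.1]{KY} to all dimensions. We do not treat the Coriolis force.

\begin{thm}\label{thm:NS}
Let $d\ge2$. Then $u\in\cH_I$ solves \eqref{NS} if and only if $\p_tu=\nu\Delta u$ and, at some (equivalently, every) time, $u$ has the form \eqref{form} with $\alpha\in\{0,1\}^r$ in the sum defining $W$.
\end{thm}

\begin{proof}
The heat flow preserves the stated class of fields, together with the decomposition of $\R^d$ and the span of the values of $W$. Since $B(u,u)=0$ on this class, the condition is sufficient.

For necessity we repeat the induction in the proof of Theorem~\ref{thm:main}. If $S(u)$ spans $\R^d$, Theorem~\ref{thm:full} applies at generic times, because $\Delta$ creates no new frequencies. Otherwise, we must consider a real finite-mode solution $f\not\equiv0$ of
\[ \p_tf-\nu\Delta f+U\cdot\nabla f=0, \]
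where $U(t)$ is a solution of the stated form. Lemma~\ref{lem:scalar} again applies at generic times. It suffices to show that $q=\deg_if\le1$ for each $i\le r$. Indeed, $f(t)$ then lies in $\cA$ and has degree at most one in each $\psi_i$, so that $U\cdot\nabla f=0$ and $f$ solves the heat equation.

Suppose $q\ge2$. We adapt the summation argument of \cite[Section 5]{KY}. Write $f=\beta\psi^q+g$, where $\psi=\psi_i(t)$ satisfies $\p_t\psi=\nu\Delta\psi=-\nu\lambda^2\psi$. With $\cD=\p_t-\nu\Delta+\sum_{j\ne i}v_j\cdot\nabla$, we have
\[ (\cD\beta)\psi^q-\nu q(q-1)\beta\psi^{q-2}\,\nabla\psi\cdot\nabla\psi+v_i\cdot\nabla g+\cD g=0 . \]
Let $[n,m]$ be an edge of $\conv S(v_i)$, oriented so that $c_{nm}=Jn\cdot m>0$. Put $X=\psi_ne_n$ and $X'=\psi_me_m$. The part of $g$ with $E_i$-frequencies in $(q-1)n+\Z(m-n)$ is a homogeneous polynomial $G(X,X')$ of degree $q-1$, with coefficients depending on the other variables. The part of the equation with $E_i$-frequencies in $qn+\Z(m-n)$ is
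\begin{multline*}
\big[\cD\beta+\nu q(q-1)\lambda^2\beta\big](X+X')^q\\
+XX'\big[c_{nm}(\p_X-\p_{X'})G-\nu q(q-1)|n-m|^2\beta\,(X+X')^{q-2}\big]=0 .
\end{multline*}
This is a polynomial identity in $X$ and $X'$. Setting $X'=0$ shows that the first bracket vanishes, and hence so does the second. Integrating the second along $X+X'=1$ gives
\[ \frac{g_{(q-1)n}}{\psi_n^{q-1}}-\frac{g_{(q-1)m}}{\psi_m^{q-1}}=G(1,0)-G(0,1)=\nu q(q-1)\beta\,\frac{|n-m|^2}{c_{nm}}, \]
where the coefficients of $g$ are taken in $x_i$. Sum over all edges of the polygon. The left-hand sides cancel, while the factors $|n-m|^2/c_{nm}$ are all positive. Thus $\beta=0$, a contradiction.
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bo} O.~I. Bogoyavlenskii, \emph{Infinite families of exact periodic solutions to the Navier--Stokes equations}, Mosc. Math. J. \textbf{3} (2003), 263--272.

\bibitem{CDS} A. Choffrut, C. De Lellis and L. Sz\'ekelyhidi Jr., \emph{Dissipative continuous Euler flows in two and three dimensions}, arXiv:1205.1226.

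\bibitem{EHS} T. Elgindi, W. Hu and V. \v{S}ver\'ak, \emph{On 2d incompressible Euler equations with partial damping}, Comm. Math. Phys. \textbf{355} (2017), 145--159.

\bibitem{Er} F. Eriksson, \emph{On the measure of solid angles}, Math. Mag. \textbf{63} (1990), 184--187.

\bibitem{KY} N. Kishimoto and T. Yoneda, \emph{Characterization of three-dimensional Euler flows supported on finitely many Fourier modes}, J. Math. Fluid Mech. \textbf{24} (2022), Paper No. 74. Statement numbers refer to arXiv:2110.08039.

\bibitem{SL} W. Szumi\'nski and J. Llibre, \emph{Dynamics, periodic orbits and $C^1$ non-integrability of the ABC flow}, arXiv:2609.17449.

\bibitem{Th} R.~K.~M. Thambynayagam, \emph{$n$-tuple-periodic solutions of the Navier--Stokes equations: existence and obstructions}, arXiv:2609.16022.

\bibitem{Zi} G.~M. Ziegler, \emph{Lectures on Polytopes}, Graduate Texts in Mathematics 152, Springer, 1995.

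\end{thebibliography}

\end{document}
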